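\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hy}{\mathbb{H}^3}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\vol}{\operatorname{Vol}}

\title{Thurston norms, $L^2$-norms, and averaging in Margulis tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han's inequality between the $L^2$-norm and the Thurston norm of a closed hyperbolic $3$-manifold of bounded volume. The proof does not use the volume bound, so it establishes the conjecture of Brock and Dunfield for all closed oriented hyperbolic $3$-manifolds, with explicit constants. The main step is to average a closed $1$-form on one torus in each Margulis tube and extend the result inward by an explicit formula.
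\end{abstract}

\section{Introduction}

The hyperbolic metric on a closed $3$-manifold $M$ is unique when it exists, so the $L^2$-norm on $H^1(M;\R)$ is a topological invariant. One would like to know how it compares with the Thurston norm. Throughout, $M$ is connected and oriented, as in \cite{BD}, and $\inj(M)$ is half the length of its shortest closed geodesic. Refining a result of Bergeron, \c{S}eng\"un, and Venkatesh \cite{BSV}, Brock and Dunfield \cite{BD} show that
\[
\|\cdot\|_{L^2}\le \frac{10\pi}{\sqrt{\inj(M)}}\,\|\cdot\|_{Th}.
\]
They also give Dehn fillings on which the ratio of the two norms grows like $\sqrt{-\log\inj(M)}$ \cite[Theorem 1.4]{BD}, and they suggest that no faster growth is possible. Han \cite[Theorem 1.1]{Han} confirms this conjecture when the volume is bounded. We prove it in general. Write $\log^+t=\max\{\log t,0\}$.

\begin{restatable}{theorem}{mainTheorem}\label{main}
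Every closed hyperbolic $3$-manifold $M$ satisfies
\[
\|\cdot\|_{L^2}\le\left(5300+28\sqrt{\log^+\frac{1}{\inj(M)}}\,\right)\|\cdot\|_{Th}\quad\text{on }H^1(M;\R).
\]
\end{restatable}

This contains Han's theorem, including its coefficient of the logarithm, and shows that his constant $c(V)$ can be chosen independently of $V$.

\begin{cor}[Han's theorem]\label{han}
If $\vol(M)\le V$ and $\inj(M)\le 58/10^6$, then, with $c(V)=1500$,
\[
\|\cdot\|_{L^2}\le 2\sqrt{c^2(V)\pi^2+100\pi\log\left(\frac{V}{\pi\inj(M)}+1\right)}\;\|\cdot\|_{Th}\quad\text{on }H^1(M;\R).
\]
\end{cor}

The proofs in \cite{BSV,BD,Han} integrate $*\alpha$, for $\alpha$ harmonic, over a surface dual to $\alpha$. Han splits this integral along the thick-thin decomposition. He then classifies the pieces of a least area surface in a Margulis tube and applies the monotonicity formula to the essential disks. He splits $\alpha$ orthogonally into a multiple of $dz$ and an exact form, and controls the latter by a maximum principle and a bound on the diameter of the boundary torus. That diameter bound is where his constant acquires its dependence on the volume.

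We keep Han's thick-thin splitting, but replace the surface by an arbitrary closed $1$-form $\beta$. One estimate then takes the place of all the steps in the tube. Here $\T_s$ denotes the subtube of radius $s$, and Margulis tubes are defined in Section~\ref{prelim}.

\begin{restatable}{lem}{tubeLemma}\label{tube}
Let $\alpha$ be a harmonic $1$-form on $M$ with $\|\alpha\|_{L^2}=1$, and let $\beta$ be a smooth closed $1$-form. For each Margulis tube $\T$ of radius $R>3$ there is $s\in[R-3,R]$ such that
\[
\left|\int_{\T_s}\beta\wedge *\alpha\right|\le\left(140+4.4\sqrt{\log\frac1{\inj(M)}}\,\right)\int_{\T}|\beta|.
\]
\end{restatable}

By Stokes' theorem, the left-hand side depends only on the restriction of $\beta$ to $\partial\T_s$. We average that restriction over small disks, which turns an $L^1$ bound into an $L^2$ bound. We then extend it over $\T_s$, multiplying the energy by at most $1+\log\cosh s$.

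Besides textbook facts, we quote two results, both of which also underlie Han's proof: the Margulis number of Culler and Shalen \cite{CS}, and the area bound \eqref{L1} from \cite{BD}. Lemma~\ref{pointwise} is a variant of the pointwise estimates in \cite[Section 4]{BD}. Smoothing by convolution and choosing a good level in a collar are classical devices. The latter is used in Margulis tubes by Hamenst\"adt \cite{Ham}, whose comparison of the spectra of $M$ and of its thick part also has a logarithmic loss coming from the tubes.

Section~\ref{prelim} collects what we need about tubes, harmonic forms, and the Thurston norm. Section~\ref{proof} proves the three statements above.

\section{Preliminaries}\label{prelim}

We may assume $b_1(M)>0$, since otherwise there is nothing to prove. By \cite[Theorem 1.1]{CS}, $0.292$ is then a Margulis number for $M$: two deck transformations that move some point of $\hy$ by less than $0.292$ commute. Fix $\mu=0.29$. The \textbf{thick part} is the set of points where the injectivity radius is at least $\mu/2$.

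By the thick-thin decomposition \cite[Chapter D]{BP}, the rest of $M$ is the interior of a finite disjoint union of embedded solid tori, the \textbf{Margulis tubes}. Each tube $\T$ is the closed $R$-neighborhood of a closed geodesic $\gamma$ of length $\lambda<\mu$. Its boundary lies in the thick part. On the universal cover $\widetilde\T\subset\hy$, each boundary point is moved a distance $\mu$ by some nonzero power of $\gamma$.

In cylindrical coordinates the metric on $\T$ is
\begin{equation}\label{metric}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad 0\le r\le R.
\end{equation}
Here $(\theta,z)$ ranges over the torus
\[
E=\R^2/\Lambda,\qquad \Lambda=\Z(2\pi,0)+\Z(\theta_0,\lambda),
\]
where $\theta_0$ is the rotation angle of $\gamma$. We always give $E$ the Euclidean metric $d\theta^2+dz^2$. The gradient $\nabla$ and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ refer to this metric on $E$. The volume element of $\T$ is $\sinh r\cosh r\,dr\,d\theta\,dz$.

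A function on $\R^2$ has \textbf{period} $\kappa$ if it is invariant under translation by $(2\pi,0)$ and increases by $\kappa$ under translation by $(\theta_0,\lambda)$. Its gradient descends to $E$, and so does the difference of two functions with the same period.

\begin{lem}\label{geometry}
For a Margulis tube of radius $R$:
\begin{enumerate}
\item the open disk $D\subset\R^2$ of radius $\delta=\mu/(2\cosh R)$ about $0$ embeds in $E$;
\item $1+\log\cosh R\le\log(1/\inj(M))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\ne v\in\Lambda$. If the $z$-component of $v$ vanishes, then $|v|\ge2\pi$. Otherwise $v$ gives a loop on $\partial\T$ that is essential in $M$ and has length at most $|v|\cosh R$. This loop lies in the thick part, so its length is at least $\mu$. In both cases $|v|\ge2\delta$.

(2) Choose $n\neq0$ such that $\gamma^n$ moves a point of $\partial\widetilde\T$ a distance $\mu$. The distance formula in cylindrical coordinates gives
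\[
\cosh\mu=\cosh^2R\cosh n\lambda-\sinh^2R\cos n\theta_0\ge1+\tfrac12\lambda^2\cosh^2R.
\]
Hence $\lambda\cosh R<0.3$. Since $\lambda\ge2\inj(M)$, we get $e\cosh R<1/\inj(M)$.
\end{proof}

\subsection{Harmonic forms near the thick part}

For a $1$-form, $\|\alpha\|_{L^2}^2=\int_M\alpha\wedge*\alpha$. The $L^2$-norm of a cohomology class is that of its harmonic representative, which is closed and coclosed.

\begin{lem}\label{pointwise}
If $\alpha$ is harmonic and $\|\alpha\|_{L^2}=1$, then $|\alpha|\le700$ at all points within distance $3$ of the thick part.
\end{lem}

\begin{proof}
Lift to $\hy$, where $\alpha=dh$ with $h$ harmonic. Let $x$ be within distance $3$ of a lift $p$ of a thick point, and put $B=B(x,1)$. A ball of radius $t$ has volume $\pi(\sinh2t-2t)$.

Given a unit vector at $x$, let $X$ be the Killing field that extends it and translates along the geodesic tangent to it. Then $\alpha(X)=Xh$ is harmonic, and $|X|\le\cosh1$ on $B$. The mean value property and the Cauchy--Schwarz inequality give
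\[
|\alpha_x|^2\le\frac{\cosh^21}{\vol(B)}\int_B|\alpha|^2\le\int_B|\alpha|^2.
\]
If $k$ deck transformations $\tau$ carry a point $y$ into $B$, then the $k$ balls $B(\tau^{-1}p,\mu/2)$ are disjoint and lie in $B(y,4+\mu/2)$. So
\[
k\le\frac{\sinh8.29-8.29}{\sinh0.29-0.29}<700^2.
\]
Thus $B\to M$ is at most $700^2$-to-one, and $\int_B|\alpha|^2\le700^2$.
\end{proof}

\subsection{The Thurston norm}

The Thurston norm \cite{Th} of an integral class is the least value of $\sum_i\max\{-\chi(S_i),0\}$ over embedded dual surfaces with components $S_i$. It extends to $H^1(M;\R)$ by homogeneity and continuity. We use only the following fact \cite[Lemma 3.1 and Theorem 3.2]{BD}: for every $\phi\in H^1(M;\R)$,
\begin{equation}\label{L1}
\inf\left\{\int_M|\beta| : \beta\text{ is a smooth closed $1$-form representing }\phi\right\}\le2\pi\|\phi\|_{Th}.
\end{equation}
It comes from the Gauss--Bonnet bound $\operatorname{Area}(S)\le2\pi|\chi(S)|$ for a minimal surface $S$, by taking $\beta$ concentrated near $S$.

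\section{The proof of Theorem \ref{main}}\label{proof}

We first extend a function from a torus to the tube it bounds. The extension is almost constant along radial segments, except near the core, where it has to become independent of $\theta$.

\begin{lem}\label{extension}
Let $0<s\le R$, and let $g$ be a smooth function of period $\kappa$. There is a Lipschitz function $F$ on $\widetilde\T_s$ such that each $F(r,\cdot)$ has period $\kappa$, $F(s,\cdot)=g$, and
\[
\int_{\T_s}|dF|^2\le(1+\log\cosh s)\,\|\nabla g\|_2^2.
\]
\end{lem}

\begin{proof}
The meridian average $\bar g(z)=\frac1{2\pi}\int_0^{2\pi}g(\theta,z)\,d\theta$ also has period $\kappa$. Set
\[
F=\bar g+\varphi(r)(g-\bar g),\qquad\varphi(r)=\frac{\tanh r}{\tanh s}.
\]
Since $\varphi(0)=0$ and $\varphi(r)/\sinh r$ is bounded, $F$ is well defined on the core and Lipschitz.

Wirtinger's inequality on each meridian gives $\|g-\bar g\|_2\le\|g_\theta\|_2$. Also $\|\bar g_z\|_2\le\|g_z\|_2$, and $F_z$ is a convex combination of $\bar g_z$ and $g_z$. So for each $r$,
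\[
\|F_r\|_2\le\varphi'\|g_\theta\|_2,\qquad\|F_\theta\|_2=\varphi\|g_\theta\|_2,\qquad\|F_z\|_2\le\|g_z\|_2.
\]
By \eqref{metric},
\begin{align*}
\int_{\T_s}|dF|^2&=\int_0^s\left(\|F_r\|_2^2\sinh r\cosh r+\|F_\theta\|_2^2\coth r+\|F_z\|_2^2\tanh r\right)dr\\
&\le\left(\frac12+\coth^2s\,\log\cosh s\right)\|g_\theta\|_2^2+(\log\cosh s)\,\|g_z\|_2^2.
\end{align*}
Finally, $\coth^2s\,\log\cosh s\le\log\cosh s+\frac12$, because $\log\cosh s\le\frac12\sinh^2s$.
\end{proof}

\tubeLemma*

\begin{proof}
Put $m=\int_\T|\beta|$ and write $\beta=df$ on $\widetilde\T$. Each $f(r,\cdot)$ has period $\kappa=\int_\gamma\beta$.

\emph{Choosing the torus.} By \eqref{metric} we have $|\beta|\ge|\nabla f(r,\cdot)|/\cosh r$, so
\[
m\ge\int_{R-3}^R\|\nabla f(r,\cdot)\|_1\sinh r\,dr.
\]
Since $\cosh R\ge\cosh3\cosh(R-3)\ge10\cosh(R-3)$, the integral of $\sinh r$ over $[R-3,R]$ is at least $0.9\cosh R$. Hence there is $s\in[R-3,R]$ such that $u=f(s,\cdot)$ satisfies
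\begin{equation}\label{slice}
\|\nabla u\|_1\le\frac{m}{0.9\cosh R}.
\end{equation}

\emph{Averaging.} With $D$ and $\delta$ as in Lemma~\ref{geometry}, define
\[
g(w)=\frac1{\pi\delta^2}\int_Du(w+v)\,dv.
\]
This is a smooth function of period $\kappa$. Because $D$ embeds in $E$, the gradient $\nabla g$ is the convolution on $E$ of $\nabla u$ with the function $\mathbf 1_D/(\pi\delta^2)$, whose $L^2$-norm is $1/(\sqrt\pi\,\delta)$. Young's inequality and \eqref{slice} give
\begin{equation}\label{smooth}
\|\nabla g\|_2\le\frac{\|\nabla u\|_1}{\sqrt\pi\,\delta}\le\frac{2m}{0.9\sqrt\pi\,\mu}\le4.4\,m.
\end{equation}
For $v\in D$ we have $|u(w+v)-u(w)|\le\delta\int_0^1|\nabla u(w+tv)|\,dt$. Integrating over $w\in E$ and averaging over $v$ gives
\begin{equation}\label{error}
\|u-g\|_1\le\delta\|\nabla u\|_1\le\frac{m}{5\cosh^2R}.
\end{equation}

\emph{Extending.} Let $F$ be the extension of $g$ from Lemma~\ref{extension}. Then $f-F$ descends to a Lipschitz function on $\T_s$ with boundary values $u-g$. Since $*\alpha$ is closed, Stokes' theorem gives
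\[
\int_{\T_s}\beta\wedge*\alpha=\int_{\partial\T_s}(u-g)\,{*\alpha}+\int_{\T_s}dF\wedge*\alpha.
\]
On $\partial\T_s$ the area element is at most $\cosh^2R\,d\theta\,dz$, and $|\alpha|\le700$ by Lemma~\ref{pointwise}. By \eqref{error}, the first term has absolute value at most $140\,m$. By Cauchy--Schwarz, Lemma~\ref{extension}, and \eqref{smooth}, the second has absolute value at most $4.4\,m\sqrt{1+\log\cosh R}$. Now apply Lemma~\ref{geometry}(2).
\end{proof}

\mainTheorem*

\begin{proof}
Put $L=\log^+(1/\inj(M))$. By homogeneity it suffices to treat a class whose harmonic representative $\alpha$ has $\|\alpha\|_{L^2}=1$. Let $\beta$ be any smooth closed form in this class. As $\beta-\alpha$ is exact and $*\alpha$ is closed,
\[
1=\int_M\beta\wedge*\alpha.
\]
In each Margulis tube of radius greater than $3$, take the subtube given by Lemma~\ref{tube}. The Margulis tubes are disjoint, so these subtubes together contribute at most $(140+4.4\sqrt L)\int_M|\beta|$ to the integral. Every other point of $M$ is within distance $3$ of the thick part, so by Lemma~\ref{pointwise} the rest of $M$ contributes at most $700\int_M|\beta|$. Therefore
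\[
1\le\left(840+4.4\sqrt L\right)\int_M|\beta|.
\]
Taking the infimum over $\beta$ and using \eqref{L1}, we obtain
\[
1\le2\pi\left(840+4.4\sqrt L\right)\|\alpha\|_{Th}\le\left(5300+28\sqrt L\right)\|\alpha\|_{Th}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{han}]
The thick part is nonempty, so $M$ contains an embedded ball of radius $0.145$. Hence $V>0.012>\pi e^{-6}$, which gives $L\le6+L'$ for $L'=\log\left(\frac V{\pi\inj(M)}+1\right)$. Using $(a+b)^2\le3a^2+\frac32b^2$, we find
\[
\left(5300+28\sqrt L\right)^2\le3\cdot5300^2+1176\,(6+L')\le4\left(1500^2\pi^2+100\pi L'\right).
\]
The corollary now follows from Theorem~\ref{main}.
\end{proof}

\begin{rem}
The logarithm arises only in Lemma~\ref{extension}. For $g=\kappa z/\lambda$ the extension is $F=\kappa z/\lambda$, with energy $2\pi\kappa^2\lambda^{-1}\log\cosh s$. This is the term responsible for the growth in the examples of \cite[Theorem 1.4]{BD}, which show that the order of growth in Theorem~\ref{main} is optimal. No volume bound is needed because we compare a function only with its averages over meridians and small disks, never with its average over the whole torus.
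\end{rem}

\end{document}
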